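# Hodge Laplacians on conformally cusp manifolds without the cusp calculus or Mourre theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the two main theorems of Golénia and Moroianu on the Hodge Laplacian of a conformally cusp manifold. The first concerns discrete spectrum and Weyl's law, and the second concerns the continuous spectrum. Both proofs rest on a homotopy formula on the cross-section, and both work under weaker hypotheses. We also correct one constant and one Hölder exponent in the original statements, and show that the corrected exponent is sharp.

## 1. Results

Let $X$ be an $n$-manifold consisting of a compact piece and an end $Z=[1,\infty)\times M$. The Riemannian manifold $(M,h)$ is closed, possibly disconnected or non-orientable, with Betti numbers $b_j$. The radial coordinate is called $y$ in Theorem A and $r$ in Theorem B. We extend it by $1$ to the compact piece, and write $X_R$ for the set where it is less than $R$.

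Let $g$ be a smooth metric on $X$, and let $\Delta=d\delta+\delta d$ act on $k$-forms, initially on $C_c^\infty$.

**Theorem A.** *Let $p>0$ and $b_k=b_{k-1}=0$. Suppose that $g=y^{-2p}g_0$ on $Z$, with $g_0$ quasi-isometric to $dy^2+h$. Then $\Delta$ is essentially self-adjoint and has discrete spectrum.*

*Suppose also that $g_0$ converges in $C^1$, as $y\to\infty$, to a translation-invariant metric $g_\infty$ on $\mathbb R\times M$. Put*
$$v_\infty=\operatorname{Vol}((0,1)\times M,g_\infty),\qquad C_0=\binom nk\frac{\operatorname{Vol}(S^{n-1})}{n(2\pi)^n}.$$
*Then the eigenvalue counting function satisfies*
$$N(\lambda)\sim\begin{cases}C_0\operatorname{Vol}(X,g)\,\lambda^{n/2},&p>1/n,\\ \frac n2C_0v_\infty\,\lambda^{n/2}\log\lambda,&p=1/n,\\ C_3\,\lambda^{1/(2p)},&p<1/n,\end{cases}$$
*with $0<C_3<\infty$. If $g_\infty=(dy-d\phi)^2+h$ with $\phi\in C^\infty(M)$, and $\mu_j$ runs over the Laplace eigenvalues of $M$ in degrees $k$ and $k-1$, then*
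$$C_3=\frac{\Gamma(\frac{1-p}{2p})}{2\sqrt\pi\,\Gamma(\frac1{2p})}\sum_j\mu_j^{\frac12-\frac1{2p}}.$$

For the second theorem, fix $0<\varepsilon\le1$ and a metric $g_w=dr^2+w(r)^2h$ on $Z$ with $w\to0$. Assume that, for some function $\beta(r)$,
$$|g-g_w|_{g_w}+|w'/w-\beta|+|\beta'|=O(r^{-1-\varepsilon}).\tag{1}$$
The set of thresholds is
$$\kappa=\big\{\beta(\infty)^2(\tfrac{n-1}2-j)^2:\ j\in\{k,k-1\},\ b_j\ne0\big\}.$$
Let $H_0=\Delta+V_{\rm lr}$ and $H=H_0+V_{\rm sr}+V_{\rm loc}$, where the potentials are real functions such that:

- $V_{\rm lr}$ is bounded, radial on $Z$, tends to $0$, and has $V_{\rm lr}'=O(r^{-1-\varepsilon})$;
- $|V_{\rm sr}|\le Cr^{-1-\varepsilon}$;
- $V_{\rm loc}$ is compactly supported and $\Delta$-compact.

Write $G(z)=(H-z)^{-1}$, and let $L^2_s$ be the space with norm $\|u\|_s=\|r^su\|$.

**Theorem B.** *Suppose that $b_k+b_{k-1}>0$.*

1. *The essential spectrum of $H$ is $[\min\kappa,\infty)$.*
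2. *$H$ has no singular continuous spectrum.*
3. *Every eigenvalue has finite multiplicity, and eigenvalues can accumulate only at points of $\kappa$.*
4. *Let $J$ be a compact interval containing no threshold or eigenvalue. Let $\frac12<s<\frac32$ and $\nu=\min(s-\frac12,\varepsilon)$. For $z_1,z_2$ both in $J+i(0,\infty)$ or both in $J-i(0,\infty)$,*
$$\|G(z_1)-G(z_2)\|_{L^2_s\to L^2_{-s}}\le C|z_1-z_2|^\nu.$$
5. *The strong limits of $e^{itH}e^{-itH_0}P_{\rm ac}(H_0)$ as $t\to\pm\infty$ exist and have range $\operatorname{Ran}P_{\rm ac}(H)$.*

### Relation to the original statements

We refer to the arXiv version of [GM].

Theorem A gives [GM, Theorem 1.2]. With $y=1/x$, a cusp metric $a(dx/x^2+\alpha)^2+h(x)$ converges in $C^1$ to $g_\infty=a_0(dy-\alpha_0)^2+h_0$. The exact case of [GM] is $a_0=1$, $\alpha_0=d\phi$.

Theorem B corresponds to [GM, Theorem 1.3]. There $0<p\le1$ and
$$g=(1+\rho_{\rm sr}+\rho_{\rm lr})y^{-2p}(dy^2+h).$$
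With $dL=y^{-p}dy$, the functions $\rho_{\rm sr}$ and $|d\rho_{\rm lr}|$ are $O(L^{-1-\varepsilon})$, and $\rho_{\rm lr}$ is radial and $O(L^{-\varepsilon})$. For large $y$ take
$$w=y^{-p}(1+\rho_{\rm lr})^{1/2},\qquad dr=w\,dy,\qquad\beta=-py^{p-1}(1+\rho_{\rm lr})^{-1/2}.$$
Then $r\sim L$ and $w'/w-\beta=\rho_{\rm lr}'/(2+2\rho_{\rm lr})$. So (1) holds, with $\varepsilon$ replaced by $\min(\varepsilon,1)$, and $\kappa$ is the threshold set of [GM].

Two printed assertions need correction.

- For $p=1/n$, [GM] has $\operatorname{Vol}(M,h_0)$ in place of $v_\infty=\int_M\sqrt{a_0}\,d\mathrm{vol}_{h_0}$. These agree when $a_0=1$.
- In (4), [GM] claims the exponent $s-\frac12$ for all $s<\frac32$. We obtain this for $s\le\frac12+\varepsilon$, hence for all such $s$ when $\varepsilon\ge1$. For $s>\frac12+\varepsilon$ the claim is false, as Section 5 shows.

### Previous proofs and what is new

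The proof of the first theorem in [GM] rests on [Mo]. It uses Melrose's cusp pseudodifferential calculus, complex powers, meromorphic continuation of a zeta function, and Delange's Tauberian theorem. Ponge's recent work [Po] still relies on this route. The proof of the second theorem follows [GM2]. It uses the cusp calculus, an energy-localized conjugate operator, and the $C^{1,1}$ Mourre theory of [ABG].

I know of no other proofs in this generality. Hunsicker, Roidos and Strohmaier [HRS] obtain finer results for the unperturbed metric with $p<1$ by separating variables. Wave operators for conformal changes with bounded gradient are studied in [BGM]. For scalar operators, there are direct treatments of Weyl laws in [MT, CPR] and of limiting absorption in [Ku, IL, Ya].

Our proofs replace the machinery above by integration by parts, min–max, and scalar first-order ODEs. They also give three improvements on [GM]:

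- Self-adjointness and discreteness need only a quasi-isometry.
- The short-range change of metric need not be conformal, and needs no derivative bounds.
- Eigenvalues at thresholds have finite multiplicity for the whole class of perturbations.

Several ingredients are classical. Fibrewise homotopies come from $L^2$-cohomology (Cheeger, Zucker), and the splitting into harmonic and non-harmonic parts is used in [GM]. We also use IMS localization, the cutoff argument for self-adjointness (Wienholtz, Kalf–Walter), Levinson's diagonalization, the Eidus–Agmon compactness argument, and the Hardy–Littlewood criterion for Hölder continuity. Hölder bounds are derived from radiation conditions in work of Ito and Skibsted.

We take the following textbook results for granted:

- the Hodge theorem on $M$;
- local elliptic estimates and Rellich's lemma;
- Weyl's law for the Dirichlet problem on a compact manifold with boundary;
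- essential self-adjointness of $\Delta$ on complete manifolds;
- the Kato–Lavine theorems stated in §4.5, used only for part (5).

## 2. Two identities

Write $q(u)=\|du\|^2+\|\delta u\|^2$, and $A\lesssim B$ for $A\le CB$. The inner product over $Z$ is an integral $\int(u,v)_y\,dy$ of inner products over the slices $\{y\}\times M$. We denote the slice norm by $|u|_y$.

**Homotopy.** Let $Q$ be the orthogonal projection onto the complement of the harmonic forms on $M$, and put $K=\delta_M\Delta_M^{-1}Q$. By the Hodge theorem, $K$ is $L^2$-bounded and $d_MK+Kd_M=Q$. For $v=v_0+dy\wedge v_1$ put
$$Qv=Qv_0+dy\wedge Qv_1,\qquad Kv=Kv_0-dy\wedge Kv_1.$$
Since $dv=d_Mv_0+dy\wedge(\partial_yv_0-d_Mv_1)$, we get
$$dK+Kd=Q,\qquad dQ=Qd,\qquad KQ=QK=K.\tag{2}$$
These operators do not depend on the choice of radial coordinate. Multiplying a metric by $w^2$ multiplies the pointwise norm of a $j$-form by $w^{-j}$, and $K$ lowers degree by one. So if $g$ is quasi-isometric to $w(y)^2(dy^2+h)$, then
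$$|Qv|_y\lesssim|v|_y,\qquad|Kv|_y\lesssim w\,|v|_y.\tag{3}$$

**Localization.** Let $u$ be smooth, and let $\chi$ be real, Lipschitz and compactly supported. Expanding and using $|\xi\wedge u|^2+|\iota_\xi u|^2=|\xi|^2|u|^2$ gives
$$q(\chi u)=\operatorname{Re}\langle\Delta u,\chi^2u\rangle+\big\||d\chi|u\big\|^2.\tag{4}$$

## 3. Proof of Theorem A

The hypothesis $b_k=b_{k-1}=0$ says that $Q=1$ on $k$-forms.

### 3.1. Self-adjointness and discreteness

Let $\varphi(y)$ be smooth, zero near $y=1$, and equal to $y^p$ for $y\ge2$. For $u\in C_c^\infty$, (2) and (3) give
$$\begin{aligned}\|\varphi u\|^2&=\langle\varphi^2Ku,\delta u\rangle+\langle\varphi^2Kdu,u\rangle-2\langle d\varphi\wedge Ku,\varphi u\rangle\\&\lesssim\|\varphi u\|\big(\|\delta u\|+\|du\|+\|\varphi'u\|\big).\end{aligned}$$
Since $\varphi'/\varphi\to0$, we obtain the Hardy inequality
$$\|y^pu\|^2\lesssim q(u)+\|u\|^2.\tag{5}$$
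It extends to compactly supported Lipschitz forms by approximation.

Suppose $u\in L^2$ and $(\Delta+1)u=0$. Then $u$ is smooth. Apply (4) and (5) with $\chi=((y+R)^{-p}-t)_+$, where $t>0$:
$$\|y^p\chi u\|\lesssim\big\||d\chi|u\big\|\lesssim R^{-1}\|y^p(y+R)^{-p}u\|.$$
Letting $t\to0$ and taking $R$ large gives $u=0$. As $\Delta\ge0$, it is essentially self-adjoint.

By (5), a set bounded in the form norm has uniformly small $L^2$ tails. It is also bounded in $H^1_{\rm loc}$, so it is precompact in $L^2$. Hence the spectrum is discrete.

### 3.2. Bracketing

For open $\Omega$, let $N(\lambda,\Omega)$ be the largest dimension of a subspace of $C_c^\infty(\Omega,\Lambda^k)$ on which $q-\lambda\|\cdot\|^2$ is negative definite. By min–max, $N(\lambda)=N(\lambda,X)$. For disjoint sets $\Omega_i$ we have $N(\lambda)\ge\sum N(\lambda,\Omega_i)$.

Now let $\sum\chi_i^2=1$ be a locally finite partition with $\chi_i\in C_c^\infty(\Omega_i)$, and suppose $\sum_j|d\chi_j|^2\le E_i$ on $\Omega_i$. By (4),
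$$q(u)-\lambda\|u\|^2\ge\sum_i\big(q(\chi_iu)-(\lambda+E_i)\|\chi_iu\|^2\big).$$
The negative index of a direct sum of forms is the sum of their indices, so
$$N(\lambda)\le\sum_iN(\lambda+E_i,\Omega_i).\tag{6}$$

Let $n_\ell(\mu)$ be the counting function of $((0,\ell)\times M,g_\infty)$. On the whole cylinder, (2) and (3) give
$$\|u\|^2=\langle Ku,\delta u\rangle+\langle Kdu,u\rangle\lesssim\|u\|\,q(u)^{1/2}.$$
Together with the classical Weyl law, this shows that
$$n_\ell=0\text{ on }[0,\mu_*],\qquad n_\ell(\mu)\sim C_0v_\infty\ell\,\mu^{n/2}\quad(\mu\to\infty),\tag{7}$$
where $\mu_*>0$ is independent of $\ell$. In particular, $n_\ell(\mu)\le C_\ell\mu^{n/2}$ for all $\mu\ge0$.

Fix a large $T$ and put $T'=T+\sqrt T$. For $R\ge T$, $i\ge0$ and $\ell\in\{T,T'\}$, set
$$y_i=R+iT,\qquad S_i^\ell=(y_i,y_i+\ell)\times M.$$
As $R\to\infty$, the metric $y_i^{2p}g$ on $S_i^\ell$ approaches $g_\infty$ in $C^1$, uniformly in $i$. The forms $q$ of these two metrics therefore differ by $o(1)\|u\|_{H^1}^2$. By Gårding's inequality and the gap in (7), this is $o(1)q_{g_\infty}(u)$. The $L^2$ norms differ by a factor $1+o(1)$. So for large $R$ and all $\lambda>0$,
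$$n_\ell\big((1-\tfrac1T)\lambda y_i^{-2p}\big)\le N(\lambda,S_i^\ell)\le n_\ell\big((1+\tfrac1T)\lambda y_i^{-2p}\big).$$

The sets $X_R$ and $S_i^T$ are disjoint. The sets $X_{R+\sqrt T}$ and $S_i^{T'}$ cover $X$ with overlaps of length $\sqrt T$. Thus (6) applies with $E_i=Cy_i^{2p}/T$ on $S_i^{T'}$, and that slab contributes at most
$$n_{T'}\big((1+\tfrac1T)(\lambda y_i^{-2p}+C/T)\big).$$
For large $T$ this vanishes unless $\lambda y_i^{-2p}\ge\mu_*/2$. Hence the additive error $C/T$ can be replaced by a factor $1+O(1/T)$.

Put $\Sigma_\ell(\lambda)=\sum_{i\ge0}n_\ell(\lambda y_i^{-2p})$. We have proved
$$N(\lambda,X_R)+\Sigma_T\big((1-\tfrac CT)\lambda\big)\le N(\lambda)\le N(\lambda+C_R,X_{R+\sqrt T})+\Sigma_{T'}\big((1+\tfrac CT)\lambda\big),\tag{8}$$
with $C$ independent of $T$ and $R$.

### 3.3. The three regimes

If $np>1$, then $\Sigma_\ell(\lambda)\le C_TR^{1-np}\lambda^{n/2}$. Apply the classical Weyl law to the compact pieces in (8), then let $R\to\infty$. This gives the first case.

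If $np\le1$, the compact pieces contribute $O(\lambda^{n/2})$, which is negligible. By monotonicity of $n_\ell$,
$$\Sigma_\ell(\lambda)=\frac{\lambda^{1/(2p)}}T\int_{R\lambda^{-1/(2p)}}^\infty n_\ell(t^{-2p})\,dt+O(\lambda^{n/2}).$$
By (7), the integrand vanishes for large $t$ and is asymptotic to $C_0v_\infty\ell\,t^{-np}$ as $t\to0$.

For $np=1$, the integral is therefore asymptotic to $\frac n2C_0v_\infty\ell\log\lambda$. Letting $T\to\infty$ gives the second case.

For $np<1$, the integral converges to $I_\ell=\sum_j\lambda_j(\ell)^{-1/(2p)}\in(0,\infty)$, where $\lambda_j(\ell)$ are the eigenvalues counted by $n_\ell$. So, for every large $T$,
$$(1-\tfrac CT)^{\frac1{2p}}\frac{I_T}T\le\liminf_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{1/(2p)}}\le\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{1/(2p)}}\le(1+\tfrac CT)^{\frac1{2p}}\frac{I_{T'}}T.$$
The middle terms are thus positive and finite. Take $\limsup_{T\to\infty}$ on the left and $\liminf_{T\to\infty}$ on the right. It follows that $C_3=\lim_{\ell\to\infty}I_\ell/\ell$ exists and equals both middle terms.

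If $g_\infty=(dy-d\phi)^2+h$, use the coordinate $y-\phi$. A slab of length $\ell$ lies between product cylinders of lengths $\ell\pm2\max|\phi|$, so we may take $\phi=0$. The eigenvalues are then $\mu_j+(\pi m/\ell)^2$ with $m\ge1$. The resulting Riemann sums are dominated by their integrals, so
$$C_3=\frac1\pi\sum_j\int_0^\infty(\mu_j+\xi^2)^{-1/(2p)}\,d\xi.$$
Evaluating this beta integral gives the stated formula. ∎

## 4. Proof of Theorem B

The metric is complete and $V_{\rm loc}$ has relative bound zero. So $H$ is self-adjoint on $D(\Delta)$, with core $C_c^\infty$. Throughout this section $u\in D(H)$, $z=\lambda+i\eta$ ranges over a bounded set, and
$$f=(H-z)u,\qquad U=(u,du,\delta u,d\delta u,\delta du),\qquad\sigma=\tfrac{1+\varepsilon}2.$$
A *weight* is a Lipschitz function $\psi(r)$ with $0<\psi\le1$ and $\psi'/\psi$ bounded. Constants depend on $\psi$ only through this bound.

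### 4.1. Derivatives and the non-harmonic part

By density, it suffices to prove the next two lemmas for $u\in C_c^\infty$.

**Lemma 1.** $\|\psi U\|\lesssim\|\psi u\|+\|\psi f\|$.

*Proof.* Integration by parts gives
$$\|\psi du\|^2+\|\psi\delta u\|^2\lesssim\|\psi u\|\big(\|\psi\Delta u\|+\|\psi du\|+\|\psi\delta u\|\big)$$
and, since $d^2=0$,
$$\|\psi d\delta u\|^2=\langle\psi^2d\delta u,\Delta u\rangle-\langle d(\psi^2)\wedge d\delta u,du\rangle.$$
As $\delta du=\Delta u-d\delta u$, these imply $\|\psi U\|\lesssim\|\psi u\|+\|\psi\Delta u\|$.

Apply the relative bound for $V_{\rm loc}$ to a cutoff of $u$, and use the interior elliptic estimate. For a fixed $R$ and every $t>0$, this gives
$$\|V_{\rm loc}u\|\le t\|\Delta u\|_{L^2(X_R)}+C_t\|u\|_{L^2(X_R)}.\tag{9}$$
The values of $\psi$ on $X_R$ are mutually comparable. Taking $t$ small gives $\|\psi\Delta u\|\lesssim\|\psi u\|+\|\psi f\|$. ∎

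In particular, bounds on $\psi u$ and $\psi f$ give bounds on $u$ in $H^2_{\rm loc}$.

**Lemma 2.** $\|\psi Qu\|_{L^2(Z)}\lesssim E:=\|\psi f\|+\|\psi r^{-\sigma}u\|$.

*Proof.* By Lemma 1, $\|\psi r^{-\sigma}U\|\lesssim E$. Since $Q$ is an orthogonal projection for $g_w$, (1) gives
$$(Qv,\tilde v)_r=(Qv,Q\tilde v)_r+O(r^{-2\sigma}|v|_r|\tilde v|_r).\tag{10}$$
Let $\chi(r)$ increase smoothly from $0$ for $r\le R$ to $1$ for $r\ge R+1$, with $R$ beyond the support of $V_{\rm loc}$. Put
$$\varphi=\chi\psi,\qquad[v,\tilde v]=\langle\varphi Qv,\varphi Q\tilde v\rangle,\qquad[v]=[v,v]^{1/2}.$$
Below, only constants marked with $R$ depend on $R$.

Suppose that $v,dv,\tilde v,\delta\tilde v$ have slice norms $O(|U|_r)$. Since $Q$ commutes with $d$ and with $dr\wedge$,
$$\langle\varphi^2Qdv,\tilde v\rangle=\langle\varphi^2Qv,\delta\tilde v\rangle-2\langle\varphi\varphi'Q(dr\wedge v),\tilde v\rangle.$$
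We have $|\varphi'|\lesssim\varphi+|\chi'|\psi$, and $\chi'$ has compact support. Applying (10) to each term gives
$$[dv,\tilde v]=[v,\delta\tilde v]+O([v][\tilde v])+O_R(E^2).\tag{11}$$

Apply (11) to the pairs $(u,du)$ and $(\delta u,u)$. With $D^2=[du]^2+[\delta u]^2$, we get
$$D^2\le[u][\Delta u]+C[u]D+C_RE^2.$$
Since $V_{\rm lr}$ commutes with $Q$, the equation for $u$ gives $[\Delta u]\lesssim[u]+E$. Hence $D\le C[u]+C_RE$.

Finally, apply (11) to $(Ku,u)$, which is allowed because $dKu=Qu-Kdu$. By (2) and (3),
$$[u]^2=[dKu+Kdu,u]\le C\big(\sup_{r\ge R}w\big)\big([u]D+[u]^2\big)+C_RE^2.$$
Since $w\to0$, a large $R$ gives $[u]\le C_RE$. The region $r\le R+1$ also contributes at most $C_RE$. ∎

### 4.2. The harmonic part

Choose real orthonormal bases of the harmonic forms on $M$ in degrees $j=k$ and $j=k-1$. Call each basis element $\theta$ a *channel*. For a given channel put
$$\gamma=\tfrac{n-1}2-j,\qquad m=\gamma w'/w,\qquad e_0=w^{-\gamma}\theta,\qquad e_1=dr\wedge e_0.$$
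The forms $e_i$ have unit slice norm for $g_w$. Let $A_i(v)$ and $B_i(v)$ be the slice inner products of $v$ with $e_i$, for $g_w$ and for $g$ respectively. They differ by $O(r^{-1-\varepsilon}|v|_r)$, and they satisfy the exact identities
$$\begin{aligned}A_0(dv)&=0,&A_1(dv)&=A_0(v)'-mA_0(v),\\ B_1(\delta v)&=0,&B_0(\delta v)&=-B_1(v)'-mB_1(v).\end{aligned}$$
The first line follows from the formula for $dv$ in Section 2. For the second, test $\delta v$ against $\varphi e_i$ with $\varphi\in C_c^\infty(1,\infty)$, and use $d(\varphi e_1)=0$ and $d(\varphi e_0)=(\varphi'-m\varphi)e_1$. Using $A_i$ for $d$ and $B_i$ for $\delta$ avoids differentiating $g-g_w$.

Define
$$(a,b,c,f_\theta)=\begin{cases}\big(A_0(u),\ B_1(du),\ \gamma\beta,\ A_0(f)\big),&j=k,\\ \big(B_1(u),\ -A_0(\delta u),\ -\gamma\beta,\ A_1(f)\big),&j=k-1.\end{cases}$$
Then $|a|+|b|\lesssim|U|_r$. Apply the identities to $u$, $du$ and $\delta u$. In both cases, beyond the support of $V_{\rm loc}$, they give
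$$\begin{pmatrix}a\\b\end{pmatrix}'=\begin{pmatrix}c&1\\V_{\rm lr}-z&-c\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}-\begin{pmatrix}0\\f_\theta\end{pmatrix}+O(r^{-1-\varepsilon}|U|_r).\tag{12}$$

Up to $O(r^{-1-\varepsilon}|u|_r)$, the functions $a$ are the coefficients of $(1-Q)u$. So Lemma 2 gives, for any fixed $R$,
$$\|\psi u\|\lesssim\sum_\theta\|\psi a\|_{L^2(R+1,\infty)}+\|\psi f\|+\|\psi r^{-\sigma}u\|.\tag{13}$$
We will absorb terms like the last one by means of
$$\|\psi r^{-\tau}u\|\le R_1^{-\tau}\|\psi u\|+\|u\|_{L^2(X_{R_1})}\qquad(\tau>0).\tag{14}$$

Now fix a compact interval $J$ disjoint from $\kappa$, and let $z\in J+i[0,1]$. The lower half-plane will follow by taking adjoints. Call a channel *open* if $J$ lies above its threshold $c(\infty)^2$, and *closed* otherwise.

For $r\ge R$, with $R$ large, let $\omega=\sqrt{z-V_{\rm lr}-c^2}$, taken in the closed first quadrant. Then $|\omega|\asymp1$, $\omega'=O(r^{-1-\varepsilon})$ and $2\operatorname{Re}\omega\operatorname{Im}\omega=\eta$. So $\operatorname{Im}\omega\asymp\eta$ in an open channel, and $\operatorname{Im}\omega\asymp1$ in a closed one.

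Let $\chi$ again be a cutoff rising from $0$ to $1$ on $[R,R+1]$, and put
$$a_\pm=\chi\cdot\big(b+(c\pm i\omega)a\big).$$
Then $\chi a=(a_+-a_-)/(2i\omega)$, and (12) becomes
$$a_\pm'=\pm i\omega a_\pm+F_\pm,\qquad F_\pm=-\chi f_\theta+O(r^{-1-\varepsilon}|U|_r).\tag{15}$$
We have $a_+(R)=0$ and $a_-\in L^2$. With $\mu=\inf_{r\ge R}\operatorname{Im}\omega$, integration gives
$$|a_+(r)|\le\int_R^re^{-\mu(r-t)}|F_+|\,dt,\qquad|a_-(r)|\le\int_r^\infty e^{-\mu(t-r)}|F_-|\,dt.\tag{16}$$

### 4.3. The essential spectrum

Let $z=\lambda<\min\kappa$, so that all channels are closed. By (16) and Young's inequality, $\|a_\pm\|\lesssim\|F_\pm\|$. Then (13) and Lemma 1 give $\|u\|\lesssim\|f\|+\|r^{-\sigma}u\|$. By Rellich's lemma, the right side would tend to zero along a singular Weyl sequence. So $\lambda$ is not in the essential spectrum.

Now let $\lambda>\min\kappa$ with $\lambda\notin\kappa$, and suppose that $\lambda$ is in the resolvent set. Choose an open channel, and let $\Theta$ be whichever of $e_0,e_1$ has degree $k$. The function $\Phi=\int_R^r\omega$ is real. For large $T$ put
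$$f=1_{[T,2T]}e^{i\Phi}\Theta,\qquad u=G(\lambda)f.$$
Then $\|a_+\|\lesssim\|U\|\lesssim T^{1/2}$. By (15), $(e^{-i\Phi}a_+)'=-1$ on $[T,2T]$, up to an error with $L^1$ norm $O(1)$. This forces $\|a_+\|\gtrsim T^{3/2}$, a contradiction. So $[\min\kappa,\infty)$ lies in the spectrum, and part (1) follows.

### 4.4. The main estimate and the eigenvalues

**Lemma 3.** *Fix $0<\tau<\varepsilon/2$. Put $s=\frac12+\tau$ and $\psi_T=(1+r/T)^{-s}$. There are $C$ and $R_1$, independent of $T\ge1$, such that for all $z\in J+i[0,1]$,*
$$\|\psi_Tu\|\le C\|u\|_{L^2(X_{R_1})}+C_T\|f\|_s.$$

*Proof.* Write $\psi=\psi_T$, and note that $\psi(r)\le(1+|r-t|)\psi(t)$. In a closed channel, (16) and Young's inequality give
$$\|\psi a_\pm\|\lesssim\|\psi F_\pm\|\lesssim\|f\|+\|\psi r^{-\tau}U\|.$$

In an open channel, (15) gives $|a_\pm(r)|\lesssim|a_\pm(t)|+\int_r^t|F_\pm|$ for $r\le t\le r+1/\eta$. Average over $t$; if $\eta=0$, let $t\to\infty$ along a suitable sequence instead. This gives
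$$|a_\pm(r)|\lesssim\eta^{1/2}\|U\|+\|f\|_s+\int_r^\infty t^{-1-\varepsilon}|U|_t\,dt.$$
Since $r^s\psi$ is increasing and $2\tau<\varepsilon$, Cauchy–Schwarz gives
$$\psi(r)\int_r^\infty t^{-1-\varepsilon}|U|_t\,dt\le r^{-s}\int_1^\infty t^{s-1-\varepsilon}\psi(t)|U|_t\,dt\lesssim r^{-s}\|\psi r^{-\tau}U\|.$$
Here $r^{-s}\in L^2(dr)$. Also $\eta\|u\|^2=|\operatorname{Im}\langle f,u\rangle|\le C_T\|f\|_s\|\psi u\|$.

Insert these bounds in (13) and use Lemma 1:
$$\|\psi u\|\le C\|\psi r^{-\tau}u\|+C_T\big(\|f\|_s+\|f\|_s^{1/2}\|\psi u\|^{1/2}\big).$$
Now (14) and the arithmetic–geometric mean inequality finish the proof. ∎

For an eigenform with eigenvalue in $J$, letting $T\to\infty$ gives $\|u\|\le C\|u\|_{L^2(X_{R_1})}$. By Rellich's lemma there is no infinite orthonormal family of such forms. This proves part (3) away from $\kappa$.

For an eigenform with eigenvalue in $\kappa$, apply Gronwall's inequality to (12), with a cutoff $\chi$ as above. For some $\Lambda>0$,
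$$|\chi a(r)|\lesssim\int_R^re^{\Lambda(r-t)}t^{-1-\varepsilon}|U|_t\,dt.$$
Take $\psi=e^{-(\Lambda+1)r}$. Young's inequality, Lemma 1, (13) and (14) give $\|\psi u\|\lesssim\|u\|_{L^2(X_{R_2})}$ for some $R_2$. By Rellich's lemma, the unit ball of the eigenspace in the norm $\|\psi u\|$ is precompact. So the eigenspace is finite-dimensional, and part (3) is proved.

### 4.5. Limiting absorption and scattering

Assume from now on that $J$ contains no eigenvalue. We claim that, for every $s>\frac12$,
$$\|G(z)f\|_{-s}\lesssim\|f\|_s,\qquad z\in J+i(0,1].\tag{17}$$
We may take $s$ as in Lemma 3. By that lemma with $T=1$, it suffices to bound $\|G(z)f\|_{L^2(X_{R_1})}$.

If this fails, there are $z_j\to z$ and $u_j=G(z_j)f_j$ with $\|u_j\|_{L^2(X_{R_1})}=1$ and $\|f_j\|_s\to0$. By Lemmas 3 and 1, a subsequence converges weakly in $H^2_{\rm loc}$, and strongly in $L^2_{\rm loc}$, to a nonzero solution of $(H-z)u=0$. Lemma 3 gives $\|\psi_Tu\|\le C$ for every $T$, so $u\in L^2$. Then $\Delta u\in L^2$, so $u\in D(H)$ by essential self-adjointness. Thus $z$ is an eigenvalue, a contradiction. This proves (17).

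By (17) and Stone's formula, $H$ is absolutely continuous outside the closed countable set of thresholds and eigenvalues. This proves part (2).

For part (5), recall that an $H$-bounded operator $A$ is *$H$-smooth on* a bounded open interval $I$ if
$$\int_{\mathbb R}\|Ae^{-itH}1_I(H)u\|^2dt\lesssim\|u\|^2.$$
We use two theorems of Kato and Lavine [RS, Theorems XIII.30 and XIII.31]:

- If $AG(z)A^*$ is uniformly bounded for $\operatorname{Re}z\in I$ and $0<|\operatorname{Im}z|<1$, then $A$ is $H$-smooth on $I$.
- Suppose $H-H_0=A^*B$, with $A$ $H$-smooth and $B$ $H_0$-smooth on $I$. Then the wave operators exist on $\operatorname{Ran}1_I(H_0)$ and map it unitarily onto $\operatorname{Ran}1_I(H)$.

Take $A=r^{-\sigma}$ and $B=r^\sigma(V_{\rm sr}+V_{\rm loc})$. Let $\bar I$ avoid $\kappa$ and the eigenvalues of $H$ and $H_0$. By (17), which also applies to $H_0$, $A$ is smooth on $I$ for both operators. By (9), $\|Bu\|\lesssim\|Au\|+\|AH_0u\|$, so $B$ is $H_0$-smooth on $I$. Such intervals cover all but countably many points, and part (5) follows.

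### 4.6. Hölder continuity

Since $G'=G^2$, it suffices to prove
$$\|G(z)^2\|_{L^2_s\to L^2_{-s}}\lesssim\eta^{\nu-1},\qquad z\in J+i(0,\infty).\tag{18}$$
Indeed, part (4) then follows by integrating along the polygonal path through $z_1$, $z_1+i\ell$, $z_2+i\ell$, $z_2$, where $\ell=|z_1-z_2|$.

The bound is trivial for $\eta\ge1$. Let $\eta<1$, $\|f\|_s=1$ and $u=G(z)f$. As $H$ is real, the bilinear form $\langle G(z)^2f_1,\bar f_2\rangle$ is symmetric, and $\langle G(z)^2f,\bar f\rangle=\langle u,\bar u\rangle$. By polarization, we need only show $|\langle u,\bar u\rangle|\lesssim\eta^{\nu-1}$.

By (17) and Lemma 1, $\|r^{-\sigma}U\|\lesssim1$. Hence Lemma 2, (15) and (16) give
$$\|Qu\|_{L^2(Z)}+\|F_\pm\|_{L^1}+\|a_\pm\|_{L^\infty}\lesssim1.$$
Decomposing $u$ orthogonally for $g_w$, we obtain
$$\langle u,\bar u\rangle=-\sum_\theta\int_R^\infty\frac{(a_+-a_-)^2}{4\omega^2}\,dr+O(1).$$
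The terms containing $a_+^2$ are $O(1)$, because
$$(a_+^2/\omega^3)'=2ia_+^2/\omega^2+O(|F_+|+r^{-1-\varepsilon}).$$
The remaining terms are $O(\|a_-\|_{L^1})$.

To estimate this norm, apply (13) and Lemma 1 with $\psi=(1+r/T)^{-1}$. They give $\int_T^{2T}|U|_r^2\,dr\lesssim T$. By Cauchy–Schwarz,
$$\int_T^{2T}|F_-|\,dr\lesssim T^{1/2-s}+T^{-\varepsilon}\lesssim T^{-\nu}.$$
Since $\mu\gtrsim\eta$ and $0<\nu<1$, (16) now gives
$$\|a_-\|_{L^1}\lesssim\int_R^\infty\min(t,\eta^{-1})|F_-|\,dt\lesssim\sum_{j\ge0}\min(2^j,\eta^{-1})2^{-j\nu}\lesssim\eta^{\nu-1}.$$
This proves (18) and completes the proof of Theorem B. ∎

## 5. The Hölder exponent cannot exceed $\varepsilon$

We use a potential of Wigner–von Neumann type. Fix $0<\varepsilon<1$ and $k=0$. On $X=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ take
$$g=dx^2+w(x)^2d\vartheta^2,\qquad0<w\le\tfrac12,\qquad w=e^{-|x|}\text{ for }|x|\ge1.$$
Let $H=\Delta+V$, where $V=x^{-1-\varepsilon}\cos2x$ for $x\ge2$ and $V=0$ elsewhere. The hypotheses of [GM, Theorem 1.3] hold with $p=1$ and $\kappa=\{\frac14\}$.

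For $x\ge2$, the function $w^{-1/2}\phi(x)$ solves $Hu=(\frac14+\omega^2)u$ exactly when $-\phi''+V\phi=\omega^2\phi$. For $\operatorname{Im}\omega\ge0$ and $|\omega|\ge\frac12$, Volterra iteration gives a solution $\phi=e^{i\omega x}m$ with
$$m(x)=1+\int_x^\infty\frac{e^{2i\omega(t-x)}-1}{2i\omega}V(t)m(t)\,dt=1+O(x^{-\varepsilon}),$$
uniformly in $\omega$.

The interval $J=[1,2]$ contains no eigenvalue. Indeed, $H\ge3$ on the nonzero Fourier modes in $\vartheta$. On the zero mode, no nontrivial combination of $\phi$ and $\bar\phi$ is square integrable for real $\omega$.

Now let $\omega=1+i\mu$ with $\mu\downarrow0$, and put $z=\frac14+\omega^2$, so that $\operatorname{Im}z=2\mu$. We have
$$i\omega\phi^2=\phi\phi'+m(x)\int_x^\infty e^{2i\omega t}V(t)m(t)\,dt.$$
Integrate this identity, and use $e^{2i\omega t}\cos2t=\frac12e^{-2\mu t}(1+e^{4it})$:
$$i\omega\int_3^\infty\phi^2\,dx=O(1)+\int_3^\infty e^{2i\omega t}V(t)\big(t+O(t^{1-\varepsilon})\big)\,dt\sim\tfrac12\Gamma(1-\varepsilon)(2\mu)^{\varepsilon-1}.$$

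Put $u=\chi w^{-1/2}\phi\in D(H)$, where the cutoff $\chi$ is $0$ for $x\le2$ and $1$ for $x\ge3$. Then $f=(H-z)u$ is uniformly bounded and supported in a fixed compact set, while
$$|\langle G'(z)f,\bar f\rangle|=|\langle u,\bar u\rangle|\gtrsim\mu^{\varepsilon-1}.$$
Suppose that $G:J+i(0,\infty)\to\mathcal B(L^2_s,L^2_{-s})$ is Hölder continuous of order $\nu$. Cauchy's estimate on a disc of radius $\mu$ gives $\|G'(z)\|\lesssim\mu^{\nu-1}$. Hence $\nu\le\varepsilon$, whatever the value of $s$. ∎

## References

[ABG] W. Amrein, A. Boutet de Monvel, V. Georgescu, *$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians*, Birkhäuser, 1996.

[BGM] F. Bei, B. Güneysu, J. Müller, *Scattering theory of the Hodge-Laplacian under a conformal perturbation*, arXiv:1407.0630.

[CPR] Y. Chitour, D. Prandi, L. Rizzi, *Weyl's law for singular Riemannian manifolds*, arXiv:1903.05639.

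[GM] S. Golénia, S. Moroianu, *The spectrum of Schrödinger operators and Hodge Laplacians on conformally cusp manifolds*, Trans. Amer. Math. Soc. 364 (2012); arXiv:0705.3559.

[GM2] S. Golénia, S. Moroianu, *Spectral analysis of magnetic Laplacians on conformally cusp manifolds*, Ann. Henri Poincaré 9 (2008); arXiv:math/0701780.

[HRS] E. Hunsicker, N. Roidos, A. Strohmaier, *Scattering theory of the $p$-form Laplacian on manifolds with generalized cusps*, J. Spectr. Theory 4 (2014), 177–209.

[IL] H. Isozaki, M. Lassas, *Inverse scattering on non-compact manifolds with general metric*, arXiv:2004.06431.

[Ku] H. Kumura, *Limiting absorption principle on manifolds having ends with various measure growth rate limits*, arXiv:math/0606125.

[Mo] S. Moroianu, *Weyl laws on open manifolds*, Math. Ann. 340 (2008); arXiv:math/0310075.

[MT] A. Morame, F. Truc, *Counting function of the embedded eigenvalues for some manifold with cusps, and magnetic Laplacian*, arXiv:1109.1995.

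[Po] R. Ponge, *Semiclassical Weyl laws and noncommutative geometry on open manifolds with conformally cusp metrics*, arXiv:2611.29139.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[Ya] D. Yafaev, *A note on the Schrödinger operator with a long-range potential*, arXiv:1810.03112.
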